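# Immersions Rooted at Highly Edge-Connected Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph $H$ is routable in a graph $G$ with $V(H)\subseteq V(G)$ if the edges of $H$ can be replaced by edge-disjoint paths of $G$ with the same ends. We determine asymptotically, for every $H$, how many edge-disjoint paths between every two vertices of $H$ are needed to guarantee this. If $H$ has $m$ edges, the answer is $\mathrm{mc}_3(H)+O(m^{7/8}\log m)$, where $\mathrm{mc}_3(H)$ is the maximum size of a 3-cut of $H$. It follows that every graph with no $K_t$-immersion has a tree-cut decomposition of adhesion at most $(\frac13+o(1))t^2$ whose bags have fewer than $t$ vertices. This improves the known bound $(t-1)^2$, and the constant $\frac13$ is optimal.

**keywords:** Graph immersions, Edge-disjoint paths, Tree-cut decompositions, Multiflows

## 1 Introduction

Throughout, graphs are finite and undirected, and they may have parallel edges but no loops. A set $T\subseteq V(G)$ is *$k$-edge-connected in $G$* if every two of its vertices are joined by at least $k$ edge-disjoint paths of $G$. Nothing is assumed about the vertices outside $T$.

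A graph $H$ with $V(H)\subseteq V(G)$ is *routable* in $G$ if there are pairwise edge-disjoint paths in $G$, one for each edge of $H$ and with the same ends as that edge. We write $\lambda(H)$ for the least integer $k$ such that $H$ is routable in every graph in which $V(H)$ is $k$-edge-connected.

This parameter governs the structure of graphs that exclude an immersion. DeVos, McDonald, Mohar, and Scheide [5] and, independently, Wollan [15] proved that a graph with no $K_t$-immersion splits along a laminar family of small edge cuts into small parts. In the language of [15], the result of [5] gives a tree-cut decomposition of adhesion less than $(t-1)^2$ whose bags have fewer than $t$ vertices. The value $(t-1)^2$ is credited in [5] to Seymour and Wollan. It is an upper bound on $\lambda(K_t)$, obtained by sending all paths through one vertex with Menger's theorem. A path with parallel edges shows that adhesion of about $t^2/4$ is necessary. Related structure theorems are known for strong immersions [11] and for group-labelled graphs [12]. To our knowledge, the right constant in front of $t^2$ has not been determined.

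A second line of work concerns weak linkages. Thomassen [14] asked how edge-connected a graph must be to contain edge-disjoint paths between any $m$ prescribed pairs. Following work of Okamura (see, e.g., [13]), Huck [8] proved that edge-connectivity $m+2$ suffices. This theorem concerns the connectivity of the whole graph, whereas the structure theorem supplies connectivity only between the prescribed vertices. Moreover, a bound that counts every pair cannot go below $\binom t2$ for $K_t$.

We show that the correct quantity is the *maximum 3-cut* $\mathrm{mc}_3(H)$. This is the largest number of edges whose ends receive different colours in a colouring of $V(H)$ with three colours. If $H$ has $m$ edges, then $2m/3\le \mathrm{mc}_3(H)\le m$. Also, $\mathrm{mc}_3(K_t)=\lfloor t^2/3\rfloor$. Our main result is the following.

**Theorem 1.** *There is a constant $c$ such that every graph $H$ with $m\ge2$ edges satisfies*
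$$\mathrm{mc}_3(H)\le\lambda(H)\le \mathrm{mc}_3(H)+c\,m^{7/8}\log m .$$

It gives the asymptotically optimal form of the structure theorem.

**Theorem 2.** *Let $a(t)$ be the least integer such that every graph with no $K_t$-immersion has a tree-cut decomposition of adhesion less than $a(t)$ whose bags have fewer than $t$ vertices. For $t\ge5$,*
$$\lfloor t^2/3\rfloor\le a(t)\le t^2/3+O(t^{7/4}\log t).$$

The core of the proof is a fractional version of Theorem 1 with no error term (Theorem 4). It rests on an inequality that bounds the contribution of one vertex of degree three by two 3-cuts of $H$. To obtain actual paths, we use the reduction of Hind and Oellermann [7] to replace the host graph by a family of subcubic trees. We reserve a few of these trees at a small cost in connectivity (Theorem 3). The reserve moves almost all edges of $H$ to a small set of terminals, where the fractional solution can be rounded (Theorem 5). The examples that give the lower bounds are in Section 7.

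## 2 Definitions and preliminary results

We write $[q]=\{1,\dots,q\}$. Logarithms are natural.

**Graphs.** Edges and degrees are counted with multiplicity. A path may consist of a single vertex. When a set $T$ of vertices is specified, we call its elements *terminals*.

**Immersions.** An *$H$-immersion* in $G$ consists of an injection $\phi:V(H)\to V(G)$ and pairwise edge-disjoint paths of $G$, one from $\phi(u)$ to $\phi(v)$ for each edge $uv$ of $H$. The vertices in the image of $\phi$ are the *branch vertices*. Thus $H$ is routable in $G$ when $\phi$ can be taken to be the identity. Since a walk contains a path with the same ends, it suffices to find pairwise edge-disjoint walks.

Let $G$ and $G'$ be graphs that both contain $T$. We call $G'$ a *$T$-reduction* of $G$ if every graph with all its vertices in $T$ that is routable in $G'$ is also routable in $G$.

**Tree-cut decompositions.** A *tree-cut decomposition* of $G$ is a tree $F$ together with pairwise disjoint, possibly empty, sets $X_f$, $f\in V(F)$, whose union is $V(G)$. These sets are the *bags*. Each edge of $F$ separates the bags into two groups, and so defines an edge cut of $G$. The *adhesion* is the largest size of such a cut, or $0$ if $F$ has no edge.

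**Proposition 1** (Gomory and Hu [6])**.** *For every graph $G$ there is a tree $F$ on $V(G)$ with the following property. Give each edge $f$ of $F$ the number of edges of $G$ between the two components of $F-f$ as its value. Then the maximum number of edge-disjoint paths between two vertices of $G$ equals the least value on the path between them in $F$.*

Contracting the edges of value at least $k$ gives the following fact, which is used in the same way in [5].

**Observation 1.** *For every $k\ge1$, every graph $G$ has a tree-cut decomposition of adhesion less than $k$ in which each bag is $k$-edge-connected in $G$.*

**Element-connectivity.** A set $T$ is *$k$-element-connected* in $G$ if every two of its vertices are joined by $k$ paths that pairwise share no edge and no vertex outside $T$.

**Proposition 2** (Hind and Oellermann [7]; see also [3])**.** *Let $T$ be $k$-element-connected in $G$, and let $e$ be an edge with both ends outside $T$. Then $T$ is $k$-element-connected in $G-e$ or in $G/e$.*

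**Tokens.** We will place tokens on vertices, with several tokens allowed on one vertex. The next fact is folklore.

**Lemma 1.** *An even number of tokens on a connected graph can be paired so that the pairs are joined by pairwise edge-disjoint paths.*

*Proof.* Choose a pairing and joining paths of minimum total length. If two of the paths share an edge, we can delete it from both and pair their four tokens differently. This decreases the total length. ∎

## 3 From edge-connected sets to systems of trees

In this section we prove that many connected subgraphs can be set aside while most of the connectivity is kept.

**Theorem 3.** *Let $k,q\ge1$ be integers, and let $T$ be a set of $n\ge2$ vertices that is $k$-edge-connected in $G$. Put $\ell=\log(2qn^2)$, and assume that $k>3q\ell$. Then some $T$-reduction of $G$ has pairwise edge-disjoint subgraphs $G_0,C_1,\dots,C_q$, each containing $T$, such that*

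- *every $C_i$ is connected, and*
- *$T$ is $(k-3q\ell)$-edge-connected in $G_0$.*

We need some definitions and two lemmata. A *$T$-tree* is a tree with at least three vertices and maximum degree at most three, whose leaves are exactly its vertices in $T$. It *splits* a set $X\subseteq T$ if it has a leaf in $X$ and a leaf in $T\setminus X$. A *$(T,k)$-system* is a finite family of $T$-trees such that

- any two of them share only vertices of $T$, and
- every $X$ with $\emptyset\ne X\subsetneq T$ is split by at least $k$ of them.

Every edge of a $T$-tree has an end outside $T$, so the trees of a system are pairwise edge-disjoint. An edge cut that separates $X$ from $T\setminus X$ contains an edge of every tree that splits $X$. Hence $T$ is $k$-edge-connected in the union of a $(T,k)$-system.

**Lemma 2.** *Let $k\ge1$ and $|T|\ge2$. If $T$ is $k$-edge-connected in $G$, then there is a $(T,k)$-system whose union is a $T$-reduction of $G$.*

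*Proof.* Subdivide every edge of $G$ once. Then replace each non-terminal $x$ of degree at least four by the following gadget. For each edge $e$ at $x$, take a path $Q_e$ with one vertex $x_{e,f}$ for every other edge $f$ at $x$, and attach $e$ to an end of $Q_e$. For all distinct $e,f$, join $x_{e,f}$ to $x_{f,e}$. Call the resulting graph $G_1$.

In $G_1$ no two terminals are adjacent, and every non-terminal has degree at most three. Edge-disjoint paths between terminals of $G_1$ project to edge-disjoint walks of $G$. So $G_1$ is a $T$-reduction of $G$, and so is every subgraph of $G_1$ containing $T$.

A path that passes through $x$ along $e$ and $f$ can be redirected through $Q_e$, the edge $x_{e,f}x_{f,e}$, and $Q_f$. Edge-disjoint paths remain edge-disjoint, so $T$ is $k$-edge-connected in $G_1$. Two edge-disjoint paths cannot share an internal vertex of degree at most three. Therefore $T$ is also $k$-element-connected in $G_1$.

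Apply Proposition 2 until no two non-terminals are adjacent, and call the result $G_2$. The non-terminals of $G_2$ correspond to disjoint connected subsets $B$ of $V(G_1)\setminus T$. For each $B$ that is adjacent to at least two terminals, take a spanning tree of $G_1[B]$. Add one edge to each adjacent terminal, and repeatedly delete leaves that are not terminals. This produces $T$-trees that share only terminals.

Let $\emptyset\ne X\subsetneq T$. Every path of $G_2$ from $X$ to $T\setminus X$ contains a non-terminal with a neighbour in each of these two sets. As $T$ is $k$-element-connected in $G_2$, there are at least $k$ such non-terminals. Their trees split $X$. ∎

The next lemma is a network reliability bound. Bounds of this kind go back to Lomonosov and Polesskii [10] for graphs; see [9], and see [2] for hypergraphs. We include a proof.

**Lemma 3.** *Let $n=|T|$ and $0<x\le1$. Delete each tree of a $(T,k)$-system independently with probability $x$. The probability that some $X$ with $\emptyset\ne X\subsetneq T$ is split by no remaining tree is at most $\binom n2x^k$.*

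*Proof.* Let the trees arrive at independent exponential times of rate one. At time $\log(1/x)$, each tree is absent with probability $x$. At any time, partition $T$ into classes according to the components of the union of $T$ and the trees that have arrived. Let $\kappa$ be the number of classes.

Suppose that $\kappa\ge2$. A tree that meets $j\ge2$ classes has not yet arrived, and its arrival would decrease $\kappa(\kappa-1)$ by
$$(j-1)(2\kappa-j)=j(\kappa-1)+(j-2)(\kappa-j)\ge j(\kappa-1).$$
Every class is split by at least $k$ trees, so the sum of $j$ over these trees is at least $k\kappa$. Consequently, as a function of the time $\tau$,
$$\frac{d}{d\tau}\mathbb E[\kappa(\kappa-1)]\le-k\,\mathbb E[\kappa(\kappa-1)].$$
At time $\log(1/x)$ we therefore have $\mathbb E[\kappa(\kappa-1)]\le n(n-1)x^k$. The event in the statement implies $\kappa(\kappa-1)\ge2$, and the lemma follows. ∎

To obtain the subgraphs $C_i$ we colour the trees at random, as Cheriyan and Salavatipour [4] did to pack element-disjoint Steiner trees. We must also control the trees that are left over.

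*Proof of Theorem 3.* Take the system of Lemma 2, and put $p=\ell/k$. Independently, give each tree colour $i\in[q]$ with probability $p$ for each $i$, and colour $0$ with probability $1-qp$. Let $C_i$ be the union of $T$ and the trees of colour $i$, and define $G_0$ in the same way from colour $0$.

By Lemma 3, a given $C_i$ is disconnected with probability at most
$$\tfrac12n^2(1-p)^k\le\tfrac12n^2e^{-\ell}=\frac1{4q}.$$

Let $\mathcal E$ be the event that some $X$ with $\emptyset\neq X\subsetneq T$ is split by at most $k-3q\ell$ trees of colour $0$. To estimate its probability, delete all trees of non-zero colour, and then delete each remaining tree independently with probability $1/e$. Conditional on $\mathcal E$, some such $X$ is split by no surviving tree with probability at least $e^{-(k-3q\ell)}$. Overall, the trees are deleted independently, each with probability
$$qp+\frac{1-qp}{e}\le e^{-1+2qp}.$$
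Lemma 3 now gives
$$\Pr(\mathcal E)\le e^{k-3q\ell}\cdot\tfrac12n^2e^{-k+2q\ell}=\tfrac12n^2e^{-q\ell}\le\tfrac14 .$$
With probability at least $\frac12$, all the $C_i$ are connected and $\mathcal E$ does not occur. Any such colouring is as required. ∎

## 4 Fractional routing in systems of trees

A *fractional routing* of $H$ in $G$ assigns to each edge $uv$ of $H$ a probability distribution on the paths of $G$ from $u$ to $v$. Draw one path for each edge of $H$. The *load* of a vertex is the expected number of drawn paths that contain it.

**Theorem 4.** *Let $G$ be the union of an $(R,k)$-system with $k\ge1$, and let $H$ be a graph on $R$ with $\mathrm{mc}_3(H)\le k$. Then $H$ has a fractional routing in $G$ in which every vertex outside $R$ has load at most one.*

For $p\in\mathbb R^3$, let $\mathrm{osc}(p)=\max_i p_i-\min_i p_i$. This function is convex, and it does not change when a constant vector is added to $p$. The following inequality explains why 3-cuts appear.

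**Lemma 4.** *Let $H$ be a graph and let $w\ge0$. For each $u\in V(H)$, let $p_u\in\mathbb R^3$ satisfy $\mathrm{osc}(p_u)\le w$. Then*
$$\sum_{uv\in E(H)}\mathrm{osc}(p_u-p_v)\le2w\cdot \mathrm{mc}_3(H).$$

*Proof.* The case $w=0$ is trivial, so by scaling assume that $w=1$. After adding constant vectors, every $p_u$ lies in $[0,1]^3$. The sum is convex in each $p_u$, so we may assume that every $p_u$ lies in $\{0,1\}^3$.

Up to adding a constant vector, both $(0,0,0)$ and $(1,1,1)$ equal the midpoint of $(1,0,0)$ and $(0,1,1)$. By convexity again, we may assume that each $p_u$ is the indicator vector of a non-empty proper subset $A_u$ of $\{1,2,3\}$.

Arrange the six possible sets on the cycle
$$\{1\},\ \{1,2\},\ \{2\},\ \{2,3\},\ \{3\},\ \{1,3\}.$$
The value $\mathrm{osc}(p_u-p_v)$ is $0$ if $A_u=A_v$. It is $1$ if one of the two sets properly contains the other, that is, if they are adjacent on the cycle. In all other cases it is $2$.

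Each of the two perfect matchings of the cycle partitions the six sets into three pairs. It therefore defines a colouring of $V(H)$ with three colours. By the previous paragraph, $\mathrm{osc}(p_u-p_v)$ is exactly the number of these two colourings in which $u$ and $v$ have different colours. The sum is thus the total size of two 3-cuts of $H$. ∎

*Proof of Theorem 4.* Let $W=V(G)\setminus R$. Given $w:W\to\mathbb R_{\ge0}$, extend it by zero on $R$. The *weight* of a walk is the sum of $w$ over its internal vertices, counted with multiplicity. For $u,v\in R$, let $d(u,v)$ be the least weight of a walk from $u$ to $v$. By linear programming duality, it suffices to prove for every $w$ that
$$\sum_{uv\in E(H)}d(u,v)\le\sum_{x\in W}w(x).\tag{1}$$

The graph $G$ is connected. For $u\in R$ and $e\in E(G)$, let $\pi_u(e)$ be the least weight of a walk that starts at $u$ and has $e$ as its last edge. If the edges $e$ and $f$ have a common end $x$, then
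$$|\pi_u(e)-\pi_u(f)|\le w(x).\tag{2}$$
Indeed, a walk with last edge $e$ either ends at $x$, in which case we append $f$, or leaves $x$ along $e$, in which case we replace $e$ by $f$. In particular, $\pi_u$ is constant on the edges at a terminal $v$. Its value there is $d(u,v)$.

For $x\in W$, list the edges at $x$ as $e_1,e_2,e_3$, repeating one of them if $x$ has degree two. Set
$$p_u^x=(\pi_u(e_1),\pi_u(e_2),\pi_u(e_3)).$$
By (2), $\mathrm{osc}(p_u^x)\le w(x)$.

*Claim:* For distinct $u,v\in R$, we have $\sum_{x\in W}\mathrm{osc}(p^x_u-p^x_v)\ge2k\,d(u,v)$.

*Proof of claim:* Consider the function $\pi_u-\pi_v$ on the edges of a path from $u$ to $v$. It equals $-d(u,v)$ on the first edge and $d(u,v)$ on the last. It does not change when the path passes through a terminal. When the path passes through $x\in W$, it changes by at most $\mathrm{osc}(p_u^x-p_v^x)$. So the vertices of $W$ on the path contribute at least $2d(u,v)$ to the sum. There are $k$ edge-disjoint paths from $u$ to $v$. No two of them share a vertex of $W$, since such vertices have degree at most three. The claim follows.

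Summing the claim over the edges of $H$ and applying Lemma 4 at each $x\in W$, we obtain
$$2k\sum_{uv\in E(H)}d(u,v)\le\sum_{x\in W}\ \sum_{uv\in E(H)}\mathrm{osc}(p_u^x-p_v^x)\le2\,\mathrm{mc}_3(H)\sum_{x\in W}w(x).$$
Since $\mathrm{mc}_3(H)\le k$, this proves (1). ∎

## 5 Routing between few terminals

We now round the fractional routing, losing a number of edges that is small when there are few terminals.

**Theorem 5.** *Let $H$ be a graph with at most $r$ vertices and at most $m$ edges. If $V(H)$ is $\mathrm{mc}_3(H)$-edge-connected in $G$, then deleting at most $r^{3/2}\sqrt m+r^2$ edges from $H$ makes it routable in $G$.*

A *segment* of an $R$-tree is a path between two distinct leaves. The next lemma is the usual greedy colouring of subtrees of a tree.

**Lemma 5.** *Let $S$ be an $R$-tree. Give each segment $P$ a weight $y(P)\ge0$, so that the segments through any vertex outside $R$ have total weight at most one. Then there is a random family of pairwise edge-disjoint segments that contains each $P$ with probability $y(P)$.*

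*Proof.* Root the tree $S-R$. The interior of each segment is a non-empty path in this tree; call its vertex nearest to the root its *top*. Process the segments in order of non-decreasing depth of their tops. If the interior of an earlier segment meets the interior of $P$, then it contains the top of $P$. Such earlier segments therefore have total weight at most $1-y(P)$.

We can thus choose, in this order, measurable sets $I(P)\subseteq[0,1]$ of measure $y(P)$, so that segments with intersecting interiors receive disjoint sets. Pick a uniformly random point of $[0,1]$, and take the segments whose sets contain it. Their interiors are disjoint. As every edge of $S$ has an end outside $R$, they are edge-disjoint. ∎

*Proof of Theorem 5.* We may assume that $H$ has an edge. Put $R=V(H)$. By Lemma 2, we may also assume that $G$ is the union of an $(R,\mathrm{mc}_3(H))$-system. Take the fractional routing of Theorem 4.

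Cutting a path between terminals at all its terminals divides it into segments of trees of the system. For a segment $P$, let $y(P)$ be the expected number of drawn paths that have $P$ as one of their segments. The load bound gives the hypothesis of Lemma 5 in every tree. Apply that lemma independently to the trees.

For each unordered pair $uv$ of terminals, let $N_{uv}$ be the number of selected segments with ends $u$ and $v$, and put $c_{uv}=\mathbb E N_{uv}$. A tree has at most one such segment, so $N_{uv}$ is a sum of independent indicator variables. Hence $\mathbb E|N_{uv}-c_{uv}|\le\sqrt{c_{uv}}$. Every path has fewer than $r$ segments, so $\sum c_{uv}\le mr$. By the Cauchy–Schwarz inequality, we can fix an outcome with
$$\sum_{uv}|N_{uv}-c_{uv}|\le\sqrt{\tbinom r2\,mr}\le r^{3/2}\sqrt m.\tag{3}$$

Consider the following linear program. It has a variable $z(Q)\ge0$ for each non-trivial path $Q$ of the complete simple graph on $R$, and it maximizes $\sum z(Q)$. For each pair $uv$ it has two constraints:

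- the paths that use the edge $uv$ have total value at most $N_{uv}$;
- the paths with ends $u$ and $v$ have total value at most the multiplicity of $uv$ in $H$.

Replace each path of the fractional routing by its sequence of terminals. This gives a vector $z$ of value $|E(H)|$ that satisfies the constraints of the second kind and puts total value $c_{uv}$ on each edge $uv$. Decreasing its entries by at most the total in (3) makes it feasible. So the optimum is at least $|E(H)|-r^{3/2}\sqrt m$.

Apart from non-negativity there are fewer than $r^2$ constraints, so an optimal basic solution has fewer than $r^2$ non-zero entries. Rounding them down gives an integral solution and loses less than $r^2$. Finally, replace the uses of each edge $uv$ by distinct selected segments from $u$ to $v$. This gives pairwise edge-disjoint walks of $G$ for all but at most $r^{3/2}\sqrt m+r^2$ edges of $H$. ∎

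## 6 The general case

Two further lemmata reduce an arbitrary $H$ to a graph with few vertices. The first moves almost all ends of edges to a small set. The second ensures that this hardly increases the maximum 3-cut.

**Lemma 6.** *Let $s\ge2$ be even with $r=s^2\le2m$, and put $q_1=\lceil2m/s\rceil$. Let $C_1,\dots,C_{q_1}$ be pairwise edge-disjoint connected graphs, each containing $T$, and place $2m$ tokens on $T$. Then there is a non-empty set $R\subseteq T$ with $|R|\le r$ such that all but at most $2m/s$ tokens can be joined to $R$ by pairwise edge-disjoint paths of $C_1\cup\dots\cup C_{q_1}$, one path per token.*

*Proof.* For each $i$ and each set of evenly many tokens, fix in advance a pairing and paths in $C_i$ as in Lemma 1. Partition the tokens uniformly at random into a set $A$ of size $r$ and sets $B_1,\dots,B_{q_1}$ of prescribed even sizes at most $s$. Some $B_i$ may be empty. Let $R$ be the set of vertices that carry a token of $A$.

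Use the fixed pairing of $A\cup B_i$ in $C_i$, and call a token of $B_i$ *lost* if its partner is also in $B_i$. Conditional on $A\cup B_i$, the pairing is determined, while $B_i$ is a uniformly random subset of the prescribed size. The expected number of lost tokens in $B_i$ is therefore
$$|B_i|\cdot\frac{|B_i|-1}{r+|B_i|-1}\le\frac{|B_i|}s .$$
Some partition thus has at most $2m/s$ lost tokens. Every other token of $B_i$ is joined to $R$ by the path to its partner. The tokens of $A$ use one-vertex paths. ∎

For the next lemma, let $H$ have $m\ge1$ edges, and place $\deg_H(v)$ tokens on each vertex $v$. Suppose that every token has a *target* in a set $R$ with $|R|\le r$. An *allocation* is a choice, at each vertex $v$, of a bijection between the tokens on $v$ and the edges at $v$. It gives two tokens to every edge of $H$. The *shifted graph* has vertex set $R$. For each edge of $H$ whose two tokens have different targets, it has an edge joining these targets.

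**Lemma 7.** *For some allocation, the shifted graph $H'$ satisfies $\mathrm{mc}_3(H')\le \mathrm{mc}_3(H)+5\sqrt{mr}$.*

*Proof.* Choose the bijections independently and uniformly. Fix a colouring of $R$ with three colours, and let $Z$ be the number of edges of $H'$ whose ends have different colours.

Consider also the random colouring of $H$ in which each non-isolated vertex, independently, takes the colour of the target of a uniformly random one of its tokens. For each edge $uv$ of $H$, its two allocated tokens are independent and uniform among the tokens on $u$ and on $v$. So $\mathbb EZ$ is the expected size of the 3-cut defined by this random colouring. In particular, $\mathbb EZ\le \mathrm{mc}_3(H)$.

Reveal the tokens allocated to the $2m$ ends of edges one at a time. Any two outcomes of one step can be coupled by exchanging two tokens on the same vertex, which changes $Z$ by at most two. The associated martingale therefore has differences of absolute value at most two. Azuma's inequality [1] gives
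$$\Pr\big(Z>\mathrm{mc}_3(H)+5\sqrt{mr}\big)\le\exp\Big(-\frac{25mr}{16m}\Big)<3^{-r}.$$
A union bound over the at most $3^r$ colourings of $R$ completes the proof. ∎

We can now prove the upper bounds.

*Proof of the upper bound in Theorem 1.* We may assume that $H$ has no isolated vertex. Then $T=V(H)$ has $n\le2m$ elements. Theorem 3 with $q=m$ shows that $\lambda(H)=O(m\log m)$, since each edge of $H$ can be routed in its own $C_i$. By increasing $c$, we may therefore assume that $m$ is large.

Set
$$s=2\lceil m^{1/8}\rceil,\qquad r=s^2,\qquad q_1=\Big\lceil\frac{2m}s\Big\rceil,\qquad q_2=\Big\lceil\frac{2m}s+r^{3/2}\sqrt m+r^2\Big\rceil .$$
Then $r\le2m$ and $q=q_1+q_2=O(m^{7/8})$. With $\ell=\log(2qn^2)=O(\log m)$, put
$$k=\big\lceil \mathrm{mc}_3(H)+5\sqrt{mr}+3q\ell\,\big\rceil=\mathrm{mc}_3(H)+O(m^{7/8}\log m).$$
Let $T$ be $k$-edge-connected in $G$, and take $G_0,C_1,\dots,C_q$ from Theorem 3. It suffices to route $H$ in their union.

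Place $\deg_H(v)$ tokens on each $v\in T$, and apply Lemma 6 to $C_1,\dots,C_{q_1}$. If a token receives a path, its target is the end of that path in $R$. Each of the at most $2m/s$ other tokens gets an arbitrary target in $R$. Choose an allocation and its shifted graph $H'$ as in Lemma 7.

We have $\mathrm{mc}_3(H')\le k-3q\ell$, so $R$ is $\mathrm{mc}_3(H')$-edge-connected in $G_0$. By Theorem 5, all but at most $r^{3/2}\sqrt m+r^2$ edges of $H'$ can be routed in $G_0$. Fix such a routing.

Call an edge of $H$ *served* if both its tokens received paths, and either their targets coincide or the corresponding edge of $H'$ is routed. For a served edge, concatenate the two paths of its tokens with the path in $G_0$, if there is one. These walks are pairwise edge-disjoint. At most $q_2$ edges of $H$ are not served, and we route each of them in a different one of $C_{q_1+1},\dots,C_q$. This routes all of $H$. ∎

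*Proof of the upper bound in Theorem 2.* More generally, let $G$ have no $H$-immersion, where $H$ has at least two edges. Apply Observation 1 with $k=\lambda(H)$. If a bag had at least $|V(H)|$ vertices, then a copy of $H$ on these vertices would be routable in $G$. So $G$ has a tree-cut decomposition of adhesion less than $\lambda(H)$ whose bags have fewer than $|V(H)|$ vertices. For $H=K_t$, Theorem 1 gives
$$a(t)\le\lambda(K_t)\le t^2/3+O(t^{7/4}\log t).$$
∎

## 7 Discussion

It remains to prove the lower bounds. Both come from the fact that a vertex of degree three contributes to the connectivity between every two of its neighbours, but can carry only one path.

**Lemma 8.** *Every graph $H$ with at least one edge satisfies $\lambda(H)\ge \mathrm{mc}_3(H)$. Moreover, $a(t)\ge\lfloor t^2/3\rfloor$ for $t\ge5$.*

*Proof.* Put $\gamma=\mathrm{mc}_3(H)$, and fix a colouring that attains this value. We build a graph $G$, starting from $V(H)$ with no edges. Choose a representative in each non-empty colour class, and join it to every other vertex of its class by $\gamma$ parallel edges. Then add $\gamma-1$ new vertices, each joined to every representative by one edge.

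The set $V(H)$ is $(\gamma-1)$-edge-connected in $G$. Every path between different colour classes has a new vertex in its interior. A new vertex has degree at most three, so it lies in the interior of at most one of a family of edge-disjoint paths. Since $H$ has $\gamma$ edges between different classes, it is not routable in $G$. Thus $\lambda(H)\ge\gamma$.

Now let $H=K_t$ with $t\ge5$. Branch vertices of a $K_t$-immersion have degree at least four, so in $G$ they would be exactly the vertices of $H$. Hence $G$ has no $K_t$-immersion. Yet every tree-cut decomposition of $G$ of adhesion less than $\gamma-1$ has all $t$ vertices of $H$ in one bag. Therefore $a(t)\ge\gamma=\lfloor t^2/3\rfloor$. ∎

This completes the proofs of Theorems 1 and 2.

The constant $\frac13$ does not depend on the precise bound on the bags. Suppose that bags of size $(1+o(1))t$ are allowed. Take slightly more terminals than this, and divide them into three nearly equal classes. Any $t$ of them contain at least $(\frac13-o(1))t^2$ pairs from different classes, so the same construction applies.

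We have not determined $\lambda(H)$ exactly, and we do not expect the exponent $7/8$ to be optimal. Some additive term is necessary. The two diagonals of a 4-cycle are not routable in that cycle, so a matching with two edges has $\lambda\ge3$ and $\mathrm{mc}_3=2$. As Theorem 4 has no error term, it is natural to ask whether $\lambda(H)\le \mathrm{mc}_3(H)+O(1)$ for all $H$. A first case to settle is whether $a(t)=t^2/3+O(1)$.

## References

[1] K. Azuma. Weighted sums of certain dependent random variables. *Tôhoku Math. J.* 19 (1967), 357–367.

[2] R. Cen, J. Li, and D. Panigrahi. Hypergraph unreliability in quasi-polynomial time. In *Proc. STOC 2024*.

[3] C. Chekuri and N. Korula. A graph reduction step preserving element-connectivity and applications. arXiv:0902.2795.

[4] J. Cheriyan and M. R. Salavatipour. Packing element-disjoint Steiner trees. *ACM Trans. Algorithms* 3(4) (2007).

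[5] M. DeVos, J. McDonald, B. Mohar, and D. Scheide. A note on forbidding clique immersions. *Electron. J. Combin.* 20 (2013), P55.

[6] R. E. Gomory and T. C. Hu. Multi-terminal network flows. *J. Soc. Indust. Appl. Math.* 9 (1961), 551–570.

[7] H. R. Hind and O. Oellermann. Menger-type results for three or more vertices. *Congr. Numer.* 113 (1996), 179–204.

[8] A. Huck. A sufficient condition for graphs to be weakly $k$-linked. *Graphs Combin.* 7 (1991), 323–351.

[9] D. R. Karger. Random sampling in cut, flow, and network design problems. *Math. Oper. Res.* 24 (1999), 383–413.

[10] M. V. Lomonosov and V. P. Polesskii. Lower bound of network reliability. *Probl. Inf. Transm.* 8 (1972), 118–123.

[11] D. Marx and P. Wollan. Immersions in highly edge connected graphs. *SIAM J. Discrete Math.* 28 (2014), 503–520.

[12] R. McCarty, C. McFarland, and P. Wollan. The structure of group-labeled graphs forbidding an immersion. arXiv:2603.08820.

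[13] H. Okamura. Every $4k$-edge-connected graph is weakly $3k$-linked. *Graphs Combin.* 6 (1990), 179–185.

[14] C. Thomassen. 2-linked graphs. *European J. Combin.* 1 (1980), 371–378.

[15] P. Wollan. The structure of graphs not admitting a fixed immersion. *J. Combin. Theory Ser. B* 110 (2015), 47–66.
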